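\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Flag-transitive symmetric designs of affine type]{Classification of the symmetric $2$-designs admitting a flag-transitive, point-primitive automorphism group of affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}
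\subjclass[2020]{05B05; 05B10; 05B25; 20B25}

\begin{abstract}
It is shown, with no restriction on $\lambda$, that if a non-trivial symmetric $2$-$(v,k,\lambda)$ design has a flag-transitive, point-primitive automorphism group $G$ of affine type, then either the design is one of Kantor's symplectic designs, or $G$ is a subgroup of odd order of $A\Gamma L_1(v)$.
\end{abstract}

\maketitle

\section{Introduction, Main Result and Examples}

A \emph{symmetric $2$-$(v,k,\lambda)$ design} $\D$ consists of $v$ points and $v$ blocks, the blocks being $k$-sets of points, in such a way that exactly $\lambda$ blocks pass through any two distinct points. Only \emph{non-trivial} designs, those with $2<k<v-1$, are considered here.

An automorphism group of $\D$ is a group $G$ of permutations of the points that sends blocks to blocks. It is \emph{flag-transitive} if it is transitive on the incident point-block pairs, and \emph{point-primitive} if it is primitive on the points. We call $G$ of \emph{affine type} if it has a point-regular, elementary abelian normal subgroup $T$. In that case $v=p^d$ with $p$ prime, the points are the vectors of $V=V_d(p)$, and $G=T:G_0$, where $T$ is the translation group and $G_0\leq GL(V)$. Point-primitivity then means that $G_0$ is irreducible.

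The classification of the flag-transitive, point-primitive symmetric designs is a long-standing problem. Under various hypotheses it has been reduced to groups of affine or almost simple type, for instance for $\lambda\leq 100$ by Tian and Zhou \cite{TZ}, and recently for $\gcd(k,\lambda)$ prime by Lu, Sun and Zhou \cite{LSZ}. The affine case has been solved when the rank or the parameters are restricted. Kantor \cite{Ka2} dealt with the $2$-transitive groups and Dempwolff \cite{Demp} with those of rank $3$. Leaving aside the subgroups of $A\Gamma L_1(v)$, the cases $\lambda=1,2,3$ are due to Kantor \cite{Ka3}, O'Reilly Regueiro \cite{OR}, and Dong and Zhou \cite{DZ} respectively. Biliotti and Montinaro \cite{BM} showed that $\gcd(k,\lambda)=1$ forces $G\leq A\Gamma L_1(v)$. Alavi, Bayat, Daneshkhah and Montinaro \cite{ABDM} reached the same conclusion for $\lambda$ prime, with the exception of a $2$-$(16,6,2)$ design. To our knowledge these last two results are the strongest ones available. Here the affine case is treated for all ranks and all parameters.

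\begin{theorem}\label{main}
Let $\D$ be a symmetric $2$-$(p^d,k,\lambda)$ design admitting a flag-transitive, point-primitive automorphism group $G=T:G_0$ of affine type. Then one of the following holds:
\begin{enumerate}
\item $p=2$, $d=2m\geq 4$, $\D$ is one of the symplectic designs $\mathcal{S}^{\pm}(2m)$ of Example \ref{ExS}, and $G_0\leq Sp_{2m}(2)$.
\item $p$ is odd, $G$ has odd order and $G\leq A\Gamma L_1(p^d)$. Some block is a union of $t$ cosets of a subgroup of $GF(p^d)^{\ast}$, where $t\mid d$, and $\gcd(k,\lambda)$ is the $p$-part of $t$.
\end{enumerate}
Moreover, when $p$ is odd, point-primitivity follows from the other hypotheses.
\end{theorem}

Thus the classification is complete for $p=2$. We do not list the designs in (2). That case, which the earlier classifications also leave open, contains the unsolved problems on cyclotomic difference sets and on flag-transitive projective planes.

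\medskip

The strategy comes from Montinaro's classification \cite{Mo} of the flag-transitive $2$-$(k^2,k,\lambda)$ designs of affine type with $\lambda\mid k$. There the replication number is $p^f(p^m+1)$. A count shows that $p^m+1$ divides the length of every non-trivial $G_0$-orbit, and primitive prime divisors then restrict $G_0$. A block $B$ is identified by comparing $G_B/T_B$ with a subgroup of $G_0$, by means of first cohomology when $T_B=1$.

A symmetric design on $2^{2m}$ points has replication number $2^{m-1}(2^m\pm1)$, which is of nearly the same shape, and it always has $T_B=1$. For the minus sign there is no primitive prime divisor of $v-1$ to work with. We use instead the factor $2^{m-1}$, together with orbits of pure tensors and of highest weight vectors as in Liebeck's papers \cite{Li1,Li2}. The blocks turn out to be quadrics (Sections \ref{S4}--\ref{S6}). This part relies on the classification of the finite simple groups and on published tables of representations. For $p$ odd, character sums show that $G$ has odd order and that the orbit lengths have a large common divisor, and the Feit--Thompson theorem is the only deep result required (Section \ref{S3}).

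\medskip

Combining Theorem \ref{main} with \cite[Theorem 1.1]{LSZ} gives the following.

\begin{corollary}\label{cor}
Let $G$ be a flag-transitive, point-primitive automorphism group of a symmetric design $\D$ for which $\gcd(k,\lambda)=p$ is a prime. Then $G$ is almost simple, or $\D\cong\mathcal{S}^{\pm}(4)$, or $p$ is odd, $v=p^d$ with $p\mid d$, and $G\leq A\Gamma L_1(v)$.
\end{corollary}

Both cases of Theorem \ref{main} occur, as the following known examples show. Throughout, a sign $\eps=\pm$ is identified with $\pm1$.

\begin{example}[Kantor \cite{Ka1}]\label{ExS}
Let $Q$ be a non-degenerate quadratic form of type $-\eps$ on $V_{2m}(2)$, where $m\geq2$. The translates of $B=Q^{-1}(1)$ are the blocks of a symmetric design $\mathcal{S}^{\eps}(2m)$ with
\begin{equation}\label{par}
v=2^{2m},\qquad k=2^{m-1}(2^m+\eps),\qquad \lambda=2^{m-1}(2^{m-1}+\eps),
\end{equation}
on which $T:Sp_{2m}(2)$ is flag-transitive and point-$2$-transitive.
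\end{example}

\begin{proof}
Let $b$ be the polar form of $Q$. The set $B+x$ contains $0$ precisely when $Q(x)=1$, and then it is the zero set of $Q+b(\cdot,x)$. So the blocks through $0$ are the zero sets of the forms of type $\eps$ with polar form $b$. These are permuted transitively by $Sp_{2m}(2)$, which is also transitive on the non-zero vectors.
\end{proof}

\begin{example}
Let $v$ be an odd prime power and let $B$ be a subgroup of $GF(v)^{\ast}$ which is a difference set in the additive group. Then $T:B$ is flag-transitive on the design formed by the translates of $B$. One may take the squares when $3<v\equiv3\pmod 4$, the fourth powers when $v=37$, or the eighth powers when $v=73$ (see \cite[Chapter VI]{BJL}).
\end{example}

\section{Preliminary Reductions}\label{S2}

Let $\D$ be a symmetric design with a flag-transitive automorphism group $G=T:G_0$ of affine type. Point-primitivity is not assumed yet. Fix a block $B$ and set
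\[
H=G_B,\qquad \kappa=k/\gcd(k,\lambda),\qquad \lambda_1=\lambda/\gcd(k,\lambda).
\]
For $X\leq G_0$ write $\wt X=H\cap TX$. The set of non-zero vectors of a space $W$ is denoted by $W^{\ast}$. Flag-transitivity gives $k\mid |G_0|$. The relation $\lambda(v-1)=k(k-1)$ can be rewritten as
\begin{equation}\label{basic}
(k-\lambda)(v-1)=k(v-k)\qquad\text{or as}\qquad k^2-(k-\lambda)=\lambda v.
\end{equation}
The next two lemmas are the counterparts for symmetric designs of \cite[Lemmas 2.3 and 2.1]{Mo}.

\begin{lemma}\label{comp}
The following hold:
\begin{enumerate}
\item $T$ is regular on the blocks. Hence $B$ is a difference set in $V$, and $H$ is a complement to $T$ in $G$ acting transitively on $B$.
\item If $X\leq G_0$ preserves a subspace $W$, then $X$ and $\wt X$ have the same number of orbits on $V/W$.
\item If $X\trianglelefteq G_0$, $C_V(X)=0$ and $\wt X$ fixes a point, then $H$ fixes that point.
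\end{enumerate}
\end{lemma}

\begin{proof}
The incidence matrix of $\D$ is non-singular, so every automorphism group has equally many orbits on points and on blocks. Applied to $T$, this gives (1). An element of $H$ with linear part $g$ sends $B+x$ to $B+x^g$. Hence (2) follows by applying the same fact to the group generated by $\wt X$ and the translations by $W$. In (3) the fixed point of $\wt X$ is unique, and $\wt X\trianglelefteq H$.
\end{proof}

The group $\wt X$ determines a class in $H^1(X,V)$. This class is zero precisely when $\wt X$ fixes a point, and it is fixed by $G_0$ when $X\trianglelefteq G_0$. \emph{Whenever $H$ is known to fix a point, we replace $B$ by a translate so that $H=G_0$. Then $B$ is a $G_0$-orbit on $V^{\ast}$.}

\begin{lemma}\label{PP}
If $\mathcal{O}$ is a $G_0$-invariant subset of $V^{\ast}$ and $B'$ is a block through $0$, then $\kappa|B'\cap\mathcal{O}|=\lambda_1|\mathcal{O}|$. In particular, $\kappa$ divides $|\mathcal{O}|$.
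\end{lemma}

\begin{proof}
The $k$ blocks through $0$ meet $\mathcal{O}$ in equally many points, and each point of $\mathcal{O}$ is on $\lambda$ of them.
\end{proof}

An irreducible linear group is \emph{imprimitive} if it permutes the summands of a direct decomposition of $V$ into two or more non-zero subspaces, and \emph{primitive} otherwise. The normal subgroups of a primitive linear group act homogeneously, so its abelian normal subgroups are cyclic.

\begin{lemma}\label{clif}
Let $G_0$ be irreducible and let $\kappa$ be odd. The following hold:
\begin{enumerate}
\item If $G_0$ is imprimitive, with $\ell$ summands of order $w$, then $v=w^{\ell}$, $\ell\mid|G_0|$ and $\kappa\mid \ell(w-1)$.
\item If $G_0$ is primitive and $O_r(G_0)$ is non-cyclic for an odd prime $r$, then $v=w^{\ell}$ and $\kappa\mid c(w-1)$, where $\ell>1$ is a power of $r$, $w\equiv1\pmod r$ and $c$ is odd. Here $c=3,15,7,45,945$ for $\ell=3,5,7,9,27$ respectively, and $c^3\leq r^{\ell-3}$ otherwise.
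\item If $G_0$ is primitive and its generalized Fitting subgroup $F^{\ast}(G_0)$ is cyclic, then $G_0\leq\Gamma L_1(v)$ and $H$ fixes a point.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{PP} to the non-zero vectors of the summands.

In (2), P.~Hall's theorem \cite[Theorem 5.4.9]{Go} provides an extraspecial normal subgroup $E$ of $G_0$ of exponent $r$, say of order $r^{1+2e}$. Put $\ell=r^e$. Exactly $\ell\prod_{i=1}^e(r^i+1)$ subgroups $A$ of $E$ have order $\ell$ and meet $Z(E)$ trivially. Let $c$ be the odd part of this number. As $C_V(Z(E))=0$, the absolutely irreducible constituents of $E$ on $V$ are faithful, and each restricts to the regular representation of $A$. Thus $|C_V(A)|=w$, where $w^{\ell}=v$. Also $w\equiv1\pmod r$, since $Z(E)$ is semiregular on $C_V(A)^{\ast}$.

Two distinct subgroups $A$ generate a group containing $Z(E)$, so the sets $C_V(A)^{\ast}$ are pairwise disjoint. Lemma \ref{PP}, applied to their union, yields $\kappa\mid c(w-1)$. Finally $c\leq r^{e(e+3)/2}$, and $3e(e+3)/2\leq\ell-3$ except for the five values of $\ell$ listed.

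In (3) the group $G_0$ is soluble, and $G_0\leq\Gamma L_1(v)$ by \cite[Corollary 2.3]{MW}. Lemma \ref{comp}(3) applies to the non-trivial $p'$-group $F^{\ast}(G_0)$.
\end{proof}

\section{The case where $p$ is odd}\label{S3}

In this section $p$ is odd, and we establish the following.

\begin{theorem}\label{odd}
$G$ is point-primitive, and assertion (2) of Theorem \ref{main} holds.
\end{theorem}

For a complex character $\chi$ of $(V,+)$ write $\chi(B)=\sum_{x\in B}\chi(x)$. Since $B$ is a difference set, $|\chi(B)|^2=k-\lambda$ for $\chi\neq1$, whichever point is taken as the origin. Let $p^a$ be the $p$-part of $k$.

\begin{lemma}\label{kappa}
$k=p^a\kappa$, and the $p$-part of $k-\lambda$ is $p^{2a}$. Moreover $k<\kappa^2$ and $v<\kappa^3$.
\end{lemma}

\begin{proof}
Let $r\neq p$ be a prime divisor of $k$, let $k_r$ be the $r$-part of $k$, and let $R$ be a Sylow $r$-subgroup of $H$. Then $R$ fixes a point, which we take as the origin. A shortest $R$-orbit $Y$ on the non-trivial characters has length dividing $v-1$. Let $\chi\in Y$. For each $R$-orbit $B_i\subseteq B$ and each $x\in B_i$ we have
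\[
|Y|\,\chi(B_i)=|B_i|\sum_{\psi\in Y}\psi(x).
\]
Here $k_r$ divides $|B_i|$, because $H$ is transitive on $B$. Therefore $(v-1)\chi(B)/k_r$ is an algebraic integer. By (\ref{basic}), $k_r^2$ then divides $(v-1)^2(k-\lambda)=(v-1)k(v-k)$. As $r\nmid v-k$, we get $k_r\mid v-1$.

Thus $k/p^a$ divides $v-1$. It is coprime to $k-1$, and $\kappa(k-1)=\lambda_1(v-1)$, so it divides $\kappa$. On the other hand $\kappa$ divides both $k$ and $v-1$. Hence $k=p^a\kappa$ and $\lambda=p^a\lambda_1$.

By (\ref{basic}) the $p$-part of $k-\lambda=p^a(\kappa-\lambda_1)$ is $p^{2a}$. So $p^a<\kappa$, that is, $k<\kappa^2$. Finally $v\leq1+\kappa(k-1)<\kappa^3$.
\end{proof}

The next proof shows that $k-\lambda$ is not a square. For $\lambda$ prime this fact appears in \cite[Proposition 3.1]{ABDM}, where it serves to exclude the multiplier $-1$.

\begin{lemma}\label{oddorder}
$G$ has odd order.
\end{lemma}

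\begin{proof}
Otherwise $H$ contains an involution $\sigma$. Take a fixed point of $\sigma$ as the origin. Then $\sigma$ is linear and inverts some character $\chi\neq1$. So $z=\chi(B)$ is real and $z^2=k-\lambda$. The unique quadratic subfield of the $p$-th cyclotomic field is $\mathbb{Q}(\sqrt{p})$ or $\mathbb{Q}(\sqrt{-p})$, whereas the $p$-part of $k-\lambda$ is a square. Hence $z$ is an integer.

By (\ref{basic}), $(k-|z|)(k+|z|)=\lambda v$, and this is divisible by $p^av$. The sum of the two factors is $2k$, so one of them has $p$-part at most $p^a$, and then the other is divisible by $v$. Since $0<k-|z|<v$ and $k+|z|<2v$, it follows that $k+|z|=v$. Thus $(v-k)^2=k-\lambda=k(v-k)/(v-1)<v-k$, which is absurd.
\end{proof}

\begin{lemma}\label{irr}
$G_0$ is irreducible.
\end{lemma}

\begin{proof}
Let $W$ be an invariant subspace of dimension $i$, with $0<i<d$. By Lemma \ref{PP}, $\kappa$ divides $p^{\gcd(i,d)}-1$. Hence $\gcd(i,d)>d/3$ by Lemma \ref{kappa}, and so $v=q^2$ with $q=|W|$.

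By Lemma \ref{PP} again, every coset of $W$ that meets $B$ does so in $c=1+(q-1)\lambda/k$ points. Thus $c\mid k$ and $k=1+(q+1)(c-1)=c(q+1)-q$. It follows that $c\mid q$, and $1<c<q$ because $1<k<v$. The image of $B$ in $V/W$ is a difference set of size $k'=q+1-q/c$, each non-zero difference occurring $\lambda q/c^2$ times. Here $q\geq9$ and $2q/3<k'\leq q-2$. So we obtain a non-trivial symmetric design on which $G$ induces a flag-transitive group of affine type. As $p\nmid k'$, Lemma \ref{kappa} gives $k'\mid q-1$, which is impossible in this range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
By Lemmas \ref{oddorder} and \ref{irr} and by \cite{FT}, $G_0$ is irreducible, soluble and of odd order. In particular $\kappa$ is odd. Suppose that (1) or (2) of Lemma \ref{clif} applies, and put $c=\ell$ in the first case. Then $\ell\geq3$ is odd, $\kappa$ divides $c(w-1)/2$, and Lemma \ref{kappa} yields
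\begin{equation}\label{cube}
w^{\ell}<\kappa^3\leq c^3(w-1)^3/8.
\end{equation}
In case (1) this fails for $\ell\geq5$. In case (2) we have $w\geq2r+1$, so $c^3\leq w^{\ell-3}$ for all $\ell\geq7$, and (\ref{cube}) fails again. If $\ell=5$ in case (2), then (\ref{cube}) forces $w=11$. But then $\kappa$ divides $\gcd(75,11^5-1)=25$, whereas $25^3<11^5$.

Therefore $\ell=c=3$, and $\kappa=3(w-1)/2$ because $\kappa>w$. Since $\kappa\mid w^3-1$, we can write $w=6y+1$ and $\kappa=9y$. Then
\[
k=1+\lambda_1(v-1)/\kappa=1+\lambda_1(24y^2+12y+2).
\]
From $k<\kappa^2$ we get $\lambda_1\leq3$, and from $\kappa\mid k$ we get $3y\mid1+2\lambda_1$. So $y=\lambda_1=1$ and $k=39$, which is not a multiple of $\kappa=9$.

Thus $G_0$ is primitive with cyclic Fitting subgroup, and $H=G_0\leq\Gamma L_1(v)$ by Lemma \ref{clif}(3). The orbit $B$ is a union of $t$ cosets of $C=G_0\cap GL_1(v)$, where $t$ divides $[G_0:C]$ and hence $d$. Since $k=t|C|$, the number $\gcd(k,\lambda)=p^a$ is the $p$-part of $t$.
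\end{proof}

\section{The case where $p=2$: recognition of quadrics}\label{S4}

\emph{From now on $p=2$ and $G_0$ is irreducible.} By a theorem of Mann \cite{Ma}, every non-trivial difference set in an elementary abelian $2$-group has the parameters (\ref{par}) for some $m\geq2$ and $\eps=\pm$. Hence
\begin{equation}\label{two}
\kappa=2^m+\eps,\qquad \lambda_1=2^{m-1}+\eps,\qquad 2^{m-1}\kappa\ \text{ divides }\ |G_0|.
\end{equation}
The characteristic functions of such difference sets are the \emph{bent} functions. As polynomials over $GF(2)$ they have degree at most $m$, by Rothaus \cite{Ro}. By a \emph{quadric} we mean a non-trivial difference set whose characteristic function has degree $2$, that is, a translate of a set $Q^{-1}(1)$ as in Example \ref{ExS}. Our goal is the following result.

\begin{theorem}\label{even}
$B$ is a quadric.
\end{theorem}

\begin{lemma}\label{small}
Theorem \ref{even} holds for $m\leq3$.
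\end{lemma}

\begin{proof}
By the bound on the degree, we may suppose that $m=3$ and that the characteristic function of $B$ is cubic. Its third derivative is a $G_0$-invariant alternating trilinear form $\tau$. According to the list of bent functions in six variables in \cite{Ro}, in suitable coordinates the cubic part is
\[
x_1x_2x_3,\qquad x_1x_2x_3+x_2x_4x_5\qquad\text{or}\qquad x_1x_2x_3+x_2x_4x_5+x_3x_4x_6.
\]
In the first two cases $\tau$ has a proper non-zero radical. In the third, the vectors $u$ such that $\tau(u,\cdot,\cdot)$ has rank at most $2$ form the subspace $x_2=x_3=x_4=0$. In each case $G_0$ is reducible, a contradiction.
\end{proof}

\emph{In the sequel we assume that $m\geq4$ and, by induction, that Theorem \ref{even} holds in dimensions less than $2m$.} The next three lemmas give criteria for $B$ to be a quadric.

\begin{lemma}\label{Q1}
If $H$ preserves a quadric, then $B$ is a quadric.
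\end{lemma}

\begin{proof}
The complement of a quadric is a quadric, so the orbit $B$ lies in an $H$-invariant quadric $X$. If $B\neq X$, then $X\setminus B$ has $2^m$ points by (\ref{par}), and its characteristic function has degree at most $m$. It is therefore a word of minimum weight in the Reed--Muller code of order $m$ and length $2^{2m}$. Such words are the $m$-dimensional affine subspaces \cite[Chapter 13]{MWS}. The direction of this subspace is $G_0$-invariant, a contradiction.
\end{proof}

\begin{lemma}\label{Q2}
Let $H=G_0$, and let $Q$ be a non-degenerate quadratic form for some structure of $GF(q)$-space on $V$. Suppose that $G_0$ permutes the fibres of $Q$, inducing on $GF(q)$ a subgroup $Y$ of $\Gamma L_1(q)$. If $q=2$, or if each fibre $Q^{-1}(\gamma)$ with $\gamma\neq0$ lies in a single $G_0$-orbit, then $B$ is a quadric.
\end{lemma}

\begin{proof}
For $q=2$ apply Lemma \ref{Q1}. Let $q\geq4$ and let $\delta$ be the type of $Q$. The non-zero singular vectors number $(2^m-\delta)(2^m/q+\delta)<k$. So $B=Q^{-1}(\Lambda)$ for some $Y$-orbit $\Lambda\subseteq GF(q)^{\ast}$. Counting points,
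\[
|\Lambda|\,(2^m-\delta)\,2^m/q=2^{m-1}(2^m+\eps),
\]
whence $\delta=-\eps$ and $|\Lambda|=q/2$. The group $Y\cap GL_1(q)$ has odd order and is semiregular on $\Lambda$, so it is trivial. Thus $q/2\leq|Y|\leq\log_2q$, and $q=4$. Every $2$-subset of $GF(4)^{\ast}$ is the support of a $GF(2)$-linear functional, and the assertion follows.
\end{proof}

Note that the hypothesis on $Y$ is satisfied if $Q$ is preserved by an irreducible normal subgroup $L$ of $G_0$ with $\End_L(V)=GF(q)$, since $Q$ is then unique up to a scalar. The same applies to $Q(x)=\beta(x,x)$, where $\beta$ is an $L$-invariant hermitian form and $\End_L(V)=GF(q^2)$.

\begin{lemma}\label{Q3}
Let $L\trianglelefteq G_0$ be irreducible on $V$, and let $K=\End_L(V)$. Suppose that $L$ preserves a non-degenerate alternating $K$-form $\beta$, that $\dim_KH^1(L,V)\leq1$, and that no union of $L$-orbits on $V^{\ast}$ has size $2^{m-1}(2^m\pm1)$. Then $B$ is a quadric.
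\end{lemma}

\begin{proof}
By the last hypothesis $H$ fixes no point. By Lemma \ref{comp}(3), the class $\xi\in H^1(L,V)$ of $\wt L$ is therefore non-zero.

The non-zero $L$-invariant $GF(2)$-bilinear forms on $V$ are the forms $b=\Tr(\gamma\beta)$ with $\gamma\in K^{\ast}$, where $\Tr$ is the absolute trace. For each of them, the quadratic forms with polar form $b$ make up an affine space over $V$, the vector $x$ acting by $Q\mapsto Q+b(\cdot,x)$. In this space the forms of a given type constitute an $Sp(b)$-invariant quadric. Identifying the space with $V$, we obtain a complement $\Sigma_b$ to $T$ in $T:Sp(b)$ that preserves a quadric. Let $\xi_b\in H^1(L,V)$ be the class of $\Sigma_b\cap TL$. It is non-zero, since the last hypothesis prevents $L$ from fixing one of the quadratic forms.

The map $b\mapsto\xi_b$ commutes with the action of $N_{GL(V)}(L)$. This group contains $K^{\ast}$, which is regular both on the forms $b$ and on the non-zero classes. So the map is a bijection, and $\xi=\xi_b$ for a unique $b$. As $G_0$ fixes $\xi$, we have $G_0\leq Sp(b)$. After conjugating $\Sigma_b$ by a translation, $\wt L=\Sigma_b\cap TL$. Now $H$ and $\Sigma_b\cap G$ are complements to $T$ in $G$ that normalize $\wt L$, and $N_T(\wt L)=C_T(L)=1$. Hence both are equal to $N_G(\wt L)$, and Lemma \ref{Q1} applies.
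\end{proof}

The cohomological information we need is collected below. All fields have characteristic $2$.

\begin{lemma}\label{coh}
Let $L$ be perfect, let $U$ be an irreducible $GF(2)L$-module, and let $K=\End_L(U)$. The following hold:
\begin{enumerate}
\item $H^1(L,U)=0$ if $U$ is the natural module for $SL_n(q)$ or $SU_n(q)$ with $n\geq3$, or for $\Omega^{\pm}_n(q)$ with $n\geq4$, except for $SL_3(2)$, $SU_4(2)$ and $\Omega_6^+(2)$. The same is true for the exterior square of the natural module for $SL_5(q)$.
\item $H^1(L,U)=0$ if $U$ is a spin or half-spin module for $Sp_6(q)$, $Sp_8(q)$, $\Omega_8^-(q)$ or $\Omega_{10}^+(q)$, a spin module of dimension $4$ for $A_7$ or $8$ for $A_9$, or the module of dimension $24$ for $Co_1$.
\item $\dim_KH^1(L,U)\leq1$ if $U$ is the natural module for $SL_n(q)$, $Sp_n(q)'$, $G_2(q)'$ or $Sz(q)$, a module $V_8(2)$ for $A_{10}$ or $PSL_2(17)$, or the module $V_6(4)$ for $J_2$.
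\end{enumerate}
\end{lemma}

\begin{proof}
For (1), and for (3) apart from $PSL_2(17)$ and $J_2$, see \cite{JP,Be1,Be2} and \cite[Section 6]{MS}.

For (2) we use the argument of Alperin and Gorenstein \cite{AG}. Suppose that $X_1$ and $X_2$ are commuting subgroups of odd order with $C_U(X_i)=0$, whose normalizers generate $L$. In any affine action of $L$ with linear part $U$, each $X_i$ has a unique fixed point, which is fixed by $N_L(X_i)$. These two points coincide, so $L$ fixes a point and $H^1(L,U)=0$. For the classical groups take cyclic groups of order $q+1$ supported on two perpendicular non-degenerate $2$-subspaces of the natural module. For $A_7$ and $A_9$ take the groups generated by two disjoint $3$-cycles. For $Co_1$ do the same inside the subgroup $A_9\times S_3$. The $3$-cycles there lie in class $3A$, with maximal normalizer $3.Suz:2$ \cite{At}.

Finally, let $L$ be generated by $x_1,x_2,x_3$, where $x_1x_2x_3=1$ and $H^1(\langle x_i\rangle,U)=0$ for each $i$. Scott's inequality \cite{Sc} then gives
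\[
\dim_KH^1(L,U)\leq\dim_KU-\sum_i\dim_KC_U(x_i).
\]
The group $PSL_2(17)$ has a generating triple of orders $2,3,8$, with fixed spaces of dimensions $4,2,1$. The group $J_2$ has one in the classes $2B,3B,7A$ \cite{FR}, with fixed spaces of dimensions $3,2,0$. In both cases these dimensions show that $U$ is free over $\langle x_i\rangle$ whenever $x_i$ has even order. So the inequality applies, and the bound is $1$.
\end{proof}

\begin{proposition}\label{double}
Let $L\trianglelefteq G_0$ and $V\cong U\oplus U$, where $U=V_n(q)$ is the natural module for one of the quasisimple groups $L=SL_n(q)$, $Sp_n(q)'$, $G_2(q)'$, $\Omega_4^-(q)$, $Sz(q)$, or $L=A_7<SL_4(2)$. Then $B$ is a quadric.
\end{proposition}

\begin{proof}
Let $K=GF(q)$, and let $\xi\in H^1(L,V)$ be the class of $\wt L$. By Lemma \ref{coh} its two components are $K$-dependent, so $\xi$ comes from an irreducible $L$-submodule of $V$. Distinct irreducible submodules are complementary. Hence, if $\xi\neq0$, this submodule is unique and therefore $G_0$-invariant. Thus $\xi=0$, and $H=G_0$ by Lemma \ref{comp}(3).

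The group $G_0$ acts semilinearly on $V=K^2\otimes U$, preserving the decomposition. There are $(q+1)(q^n-1)$ non-zero pairs $(x,y)\in U\oplus U$ with $x,y$ dependent over $K$. As $q^n=2^m$, Lemma \ref{PP} gives $\eps=-$. So $k=q^n(q^n-1)/2$, which exceeds the number of dependent pairs. Consequently $B$ consists of independent pairs, and the lines $\langle x,y\rangle$ of $PG(U)$ that they span form one $G_0$-orbit.

If $L=SL_n(q)$ with $n\geq3$, or $L=A_7$, then the independent pairs form a single orbit. Its length is $(q^n-1)(q^n-q)>k$, so this case does not occur.

If $L=\Omega_4^-(q)$ or $Sz(q)$, then $G_0$ preserves an ovoid of $PG_3(q)$. There are $(q+1)(q^2+1)$ tangent lines, $q^2(q^2+1)/2$ secant lines and as many external lines. Each line has $q(q-1)(q^2-1)$ ordered bases. Hence
\[
|B|\leq(q^4-1)\max\{q(q^2-1),\,q^3(q-1)/2\}<k,
\]
so this case does not occur either.

In the remaining cases $L$ is $Sp_n(q)'$ with $n\geq2$, or $G_2(q)'$. It preserves an alternating form $\beta$ on $U$, unique up to a scalar. Then $Q(x,y)=\beta(x,y)$ is a non-degenerate quadratic form on $V$, and $G_0$ consists of semisimilarities of $Q$. For $q>2$ the group $L$ is transitive on the non-degenerate $2$-subspaces of $U$ and induces $SL_2(q)$ on each of them (see \cite{Coop} for $G_2(q)$). So $L$ is transitive on each $Q^{-1}(\gamma)$ with $\gamma\neq0$. Thus Lemma \ref{Q2} applies for every $q$.
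\end{proof}

\section{The case where $G_0$ is an imprimitive linear group}\label{S5}

\begin{theorem}\label{imp}
If $G_0$ is an imprimitive linear group, then $B$ is a quadric.
\end{theorem}

\begin{proof}
In Lemma \ref{clif}(1) we have $w\geq4$, since a group permuting a basis is reducible. As $m\geq4$, the inequality $2^m-1\leq\ell(w-1)$ forces $\ell=2$. So $V=W_1\oplus W_2$ and $\kappa=2^m-1$. Let $G_1$ be the subgroup of index $2$ in $G_0$ that preserves both summands. By Lemma \ref{PP} it is transitive on each $W_i^{\ast}$. We proceed in four steps.

\medskip
\noindent\textbf{(i). We may assume that $H=G_0$.}
\medskip

Identify $V$ with $V/W_2\times V/W_1$. The elements of $H\setminus\wt G_1$ interchange the two factors. By Lemma \ref{comp}(2), $\wt G_1$ has two orbits $X_i,Y_i$ on the $i$-th factor, say with $|X_i|\leq|Y_i|$. If $|X_1|=1$, then $|X_2|=1$ as well, and $H$ fixes a point by Lemma \ref{comp}(3).

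Let $|X_1|>1$. The transitivity of $G_1$ on $W_i^{\ast}$ makes $X_i$ a non-trivial difference set. On the corresponding design $TG_1$ induces a flag-transitive, point-primitive group of affine type. By induction $X_i$ is a quadric, and in particular $|X_i|<|Y_i|$. Hence $H$ preserves $(X_1\times Y_2)\cup(Y_1\times X_2)$. This set is a quadric, because its characteristic function is the sum of those of $X_1$ and $X_2$. So Lemma \ref{Q1} gives the conclusion.

\medskip
\noindent\textbf{(ii). The kernel $N$ of $G_1$ on $W_1$ is intransitive on $W_2^{\ast}$, and no non-trivial subgroup of $N$ is semiregular on $W_2^{\ast}$.}
\medskip

The orbit $B$ is too long to meet $W_1\cup W_2$. So, for each $x\in W_1^{\ast}$, the set $\{y\in W_2:x+y\in B\}$ is an $N$-invariant subset of $W_2^{\ast}$ of size $k/(2^m-1)=2^{m-1}$. This size is coprime to $|W_2^{\ast}|$, and the claim follows. The same holds with the summands interchanged.

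\medskip
\noindent\textbf{(iii). The conclusion holds if $G_1$ is insoluble.}
\medskip

Let $L$ be the last term of the derived series of $G_1$. By Hering's theorem (see \cite[Appendix 1]{Li1}), $L$ induces on each $W_i$ one of the quasisimple groups $SL_n(q)$, $Sp_n(q)'$, $G_2(q)'$ or $A_7<SL_4(2)$, acting naturally, where $q^n=2^m$. Each of these is transitive on the non-zero vectors, and its proper normal subgroups consist of scalars. By (ii), $L$ is therefore faithful on both summands.

The module $W_2$ is the twist of $W_1$ by an automorphism of $L$. Inner, diagonal and field automorphisms preserve the isomorphism type of a $GF(2)L$-module. This leaves three possibilities.

(a) \emph{$W_2\cong W_1$.} Then Proposition \ref{double} applies.

(b) \emph{$L$ is $SL_n(q)$ with $n\geq3$, or $A_7$, and $W_2$ is the dual of $W_1$.} Let $K=GF(q)$, regard $W_2$ as $\mathrm{Hom}_K(W_1,K)$, and put $Q(x+y)=y(x)$. The $L$-invariant $GF(2)$-bilinear pairings of $W_1$ with $W_2$ are the functions $\Tr(\gamma Q)$ with $\gamma\in K$, and $G_0$ permutes them. So $G_0$ permutes the fibres of $Q$, inducing a $GF(2)$-linear group $Y$ on $K$. Moreover $G_0$ normalizes $C_{GL(V)}(L)=K^{\ast}\times K^{\ast}$, which induces $GL_1(q)$ on $K$. Hence $Y\leq\Gamma L_1(q)$. Since $SL_n(q)$ is transitive on each fibre $Q^{-1}(\gamma)$ with $\gamma\neq0$, and $q=2$ for $A_7$, Lemma \ref{Q2} applies.

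(c) \emph{$L=Sp_4(q)'$ and the twist is by a graph automorphism.} The $1$-dimensional $GF(q)$-subspaces of $W_1$ and of $W_2$ are the points and the lines of the symplectic quadrangle. The $L$-orbits on point-line pairs have lengths $(q+1)^2(q^2+1)$ and $q^2(q+1)^2(q^2+1)$. So $(q+1)^2$ divides $k=q^4(q^4-1)/2$, which is false.

\medskip
\noindent\textbf{(iv). The conclusion holds if $G_1$ is soluble.}
\medskip

By Hering's theorem, $G_1$ now induces a subgroup of $\Gamma L_1(2^m)$ on each $W_i$. By (\ref{two}), $2^{m-1}\mid2m^2$, so $m=4$ or $8$. As $m$ is a power of $2$, transitivity implies that both induced groups contain $GL_1(2^m)$. By (ii), $N$ meets this cyclic group trivially in its action on $W_2$. Both groups are normal, so $N$ centralizes $GL_1(2^m)$, and hence $N=1$.

Thus $2^{m-1}\mid 2m$, so $m=4$, and $G_0$ has a cyclic normal subgroup $C$ of order $15$ and index $8$, regular on each $W_i^{\ast}$. Every unit modulo $15$ has the form $\pm2^j$, so as a $C$-module $W_2$ is isomorphic to $W_1$ or to its dual. In the first case the $2$-group $G_0/C$ fixes one of the $17$ irreducible $C$-submodules, a contradiction. In the second case the argument of (b) applies with $C$ in place of $L$ and $q=16$.
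\end{proof}

\section{The case where $G_0$ is a primitive linear group}\label{S6}

Throughout this section $G_0$ is a primitive linear group. Note that $O_2(G_0)=1$. We prove the following.

\begin{theorem}\label{prim}
If $G_0$ is a primitive linear group, then $B$ is a quadric.
\end{theorem}

Write $\nu(x)$ for the exponent of $2$ in $x$. Unless $(m,\eps)=(6,-)$, Zsigmondy's theorem provides a prime divisor $\rho$ of $\kappa$ modulo which $2$ has order $m$ or $2m$, according as $\eps=-$ or $\eps=+$.

\begin{lemma}\label{fit}
The Fitting subgroup $F(G_0)$ is cyclic. If $G_0$ has no components, then $B$ is a quadric.
\end{lemma}

\begin{proof}
If $F(G_0)$ is not cyclic, then Lemma \ref{clif}(2) applies. As $\ell$ is odd, $w=s^2$ with $s^{\ell}=2^m$. Also $r\leq s+1$, and $s\geq4$ when $\ell=3$ or $5$. Hence $c\leq s^{\ell-2}$ in all cases. This gives $\kappa\leq s^{\ell}-s^{\ell-2}<2^m-1$, a contradiction.

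If $G_0$ has no components, then $H=G_0\leq\Gamma L_1(2^{2m})$ by Lemma \ref{clif}(3). So $2^{m-1}\mid2m$ and $m=4$. The group $C=G_0\cap GL_1(2^8)$ is semiregular on $B$ and $G_0/C$ is a $2$-group, whence $|C|=\kappa$. If $\kappa=15$, then $G_0$ fixes one of the $17$ one-dimensional $GF(16)$-subspaces, a contradiction. If $\kappa=17$, then Lemma \ref{Q2} applies to the norm from $GF(2^8)$ to $GF(16)$.
\end{proof}

\begin{proposition}\label{red}
Either $B$ is a quadric, or $G_0$ has a quasisimple normal subgroup $L$ such that $V$ is the sum of at most two isomorphic irreducible $GF(2)L$-modules.
\end{proposition}

\begin{proof}
Assume that $B$ is not a quadric. Then $G_0$ has components, by Lemma \ref{fit}.

\medskip
\noindent\textbf{(i). Every component $L$ is normal in $G_0$. If $V$ has more than two irreducible $L$-summands, then $L=SL_2(q)$ and these are natural modules.}
\medskip

Let $N$ be the product of the $t$ conjugates of $L$. Then $V$ is the sum of $\mu$ copies of an irreducible $N$-module $U$. Over $K=\End_N(U)=GF(q)$, $q=2^h$, we have
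\[
V=U_1\otimes\cdots\otimes U_t\otimes K^{\mu},
\]
where the $U_i$ are absolutely irreducible modules, of a common dimension $n\geq2$, for the conjugates of $L$. Thus $2m=h\mu n^t$. The group $G_0$ acts semilinearly and preserves the set of non-zero pure tensors. So, by Lemma \ref{PP},
\begin{equation}\label{pure}
\kappa\ \text{ divides }\ (q^{\mu}-1)\left(\frac{q^n-1}{q-1}\right)^t.
\end{equation}
If $\rho$ exists, then it divides $q^n-1$ or $q^{\mu}-1$, and hence $\mu n^t\leq2\max\{n,\mu\}$. This inequality also holds for $(m,\eps)=(6,-)$. Indeed $(n,q)\neq(2,2)$, so the only solutions of $h\mu n^t=12$ violating it have $h=t=1$ and $\{n,\mu\}=\{3,4\}$, and then (\ref{pure}) reads $63\mid105$.

Therefore either $t=1$ and $\min\{n,\mu\}\leq2$, or $(t,n,\mu)=(2,2,1)$. If $n=2$, then $L=SL_2(q)$ by Dickson's list of subgroups, since $U$ cannot be realized over a proper subfield of $K$. So, if $t=2$, then $N=\Omega_4^+(q)$ acts naturally on $V$. In that case $H=G_0$ by Lemmas \ref{coh}(1) and \ref{comp}(3), and $B$ is a quadric by Lemma \ref{Q2}, contrary to our assumption. This proves (i).

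\medskip
\noindent\textbf{(ii). Some component has at most two irreducible summands on $V$.}
\medskip

Otherwise, by (i), the components are normal subgroups $L_i=SL_2(2^{h_i})$, $1\leq i\leq u$, with $h_i\mid m$ and $2\leq h_i\leq m/3$. In particular $m\geq6$. The $GF(2)$-algebra spanned by $L_i$ is the algebra of $2\times2$ matrices over a field $K_i$ of order $2^{h_i}$. Let $K$ be the algebra generated by $F(G_0)$ and all the $K_i$. It is commutative, semisimple and normalized by $G_0$. Since $G_0$ is primitive, $K$ is a field, say $GF(2^h)$.

An element of $G_0$ that centralizes $K$ centralizes $F(G_0)$ and induces an inner automorphism on each $L_i$. So it lies in $F^{\ast}(G_0)$. Hence $|G_0|$ divides $h(2^h-1)\prod_i|L_i|$. Moreover the $L_i$ span commuting $2\times2$ matrix algebras over $K$, so $2^u$ divides $\dim_KV$. With (\ref{two}) we obtain
\begin{equation}\label{sl2}
2^{u-1}h\mid m\qquad\text{and}\qquad m-1\leq\nu(h)+h_1+\cdots+h_u.
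\end{equation}
If $u=1$, then $2m/3\leq\nu(m)+1$, which is false for $m\geq6$. If $u=2$, then $m/3\leq\nu(m)$, so $m=8$ and $h_1=h_2=2$, and (\ref{sl2}) fails. If $u\geq3$, then $2^{u-1}h-1\leq m-1\leq\nu(h)+uh$ forces $u=3$, $h=2$ and $m=8$. But then $|G_0|$ has no prime divisor greater than $5$, whereas $\kappa$ is $255$ or $257$.
\end{proof}

\emph{For the rest of the section $L$ is as in Proposition \ref{red}.} Thus $V=K^{\mu}\otimes U$ with $\mu\leq2$, where $U$ is an irreducible $GF(2)L$-module and $K=\End_L(U)=GF(q)$, $q=2^h$. Put $n=\dim_KU$, so that $2m=\mu nh$. Let $S=L/Z(L)$ and $\alpha=\nu(|\Aut(S)|)$.

The group $G_0$ acts on the projective space $PG(U)$, and $C_{G_0}(L)\leq GL_{\mu}(q)$ acts trivially on it. If $G_0$ preserves a set of $\omega$ points of $PG(U)$, then Lemma \ref{PP}, applied to the corresponding pure tensors, gives
\begin{equation}\label{om}
\kappa\mid(q^{\mu}-1)\,\omega.\qquad\text{In particular,}\quad\kappa\mid(q^{\mu}-1)\,|\Aut(S)|.
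\end{equation}
By (\ref{two}) we also have $m-1\leq\alpha+(\mu-1)h$. For both values of $\mu$ this implies
\begin{equation}\label{al}
nh\leq2\alpha+2.
\end{equation}

We treat first the groups of Lie type in characteristic $2$. Here $Sp_4(2)'$, $G_2(2)'$ and ${}^2F_4(2)'$ are not counted among them. Modules are considered up to automorphisms of $L$. We call $U$ \emph{natural} if it is the natural module for $SL_n(q)$, $Sp_n(q)$, $SU_n(q^{1/2})$, $\Omega_n^{\pm}(q)$, $G_2(q)$ or $Sz(q)$.

\begin{lemma}\label{nat}
If $S$ is of Lie type in characteristic $2$ and $U$ is natural, then $B$ is a quadric.
\end{lemma}

\begin{proof}
Let $\mu=2$. By Proposition \ref{double} we need only consider $SU_n(s)$, with $q=s^2$ and $n\geq3$, and $\Omega_{2\ell}^{\delta}(q)$ with $\ell\geq3$. Applying (\ref{om}) to the whole of $PG(U)$ gives $\kappa=q^n-1$. Applying it to the isotropic, respectively singular, points then gives
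\[
s^n+\delta\mid(s^2+1)(s^{n-1}+\delta)\qquad\text{or}\qquad q^{\ell}+\delta\mid(q+1)(q^{\ell-1}+\delta),
\]
where $\delta=(-1)^n$ in the unitary case. As $\gcd(x^j+\delta,x^{j-1}+\delta)$ divides $x-1$, we get $s^n+\delta\leq(s^2+1)(s-1)$ or $q^{\ell}+\delta\leq q^2-1$. Both are false.

Let $\mu=1$. The groups $Sp_n(q)$, $n\geq2$, and $G_2(q)$ are transitive on $V^{\ast}$, and $Sz(q)$ has orbits of lengths $(q-1)(q^2+1)$ and $q(q-1)(q^2+1)$. For these groups the assertion follows from Lemmas \ref{coh}(3) and \ref{Q3}.

For the other groups $\wt L$ fixes a point by Lemma \ref{coh}(1), since $m\geq4$, unless $L=SU_4(2)$ and $m=4$. In this last case $L$ has orbits of lengths $1,120,135$ on $V$. So $k=120$, and $\wt L$ has three orbits by Lemma \ref{comp}(2). The $136$ points outside $B$ thus form at most two $\wt L$-orbits. A non-trivial orbit has length divisible by $27$, $36$, $40$ or $45$ \cite{At}, and $136$ is neither such a number nor the sum of two of them. So $\wt L$ fixes a point here too.

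Hence $H=G_0$. This rules out $SL_n(q)$, which is transitive on $V^{\ast}$. The unitary and orthogonal groups are transitive on the vectors of any given non-zero norm, and Lemma \ref{Q2} applies to them.
\end{proof}

\begin{lemma}\label{lie}
If $S$ is of Lie type in characteristic $2$, then $B$ is a quadric.
\end{lemma}

\begin{proof}
By Lemma \ref{nat} we may assume that $U$ is not natural, so that $n\geq3$. Write $S=X(s)$, where ${}^2A_{\ell}(s)=PSU_{\ell+1}(s)$. Every odd prime divisor of $|S|$ divides $s^e-1$ for some $e\leq\eta$, where $\eta$ is as follows:
\[
\begin{array}{c|ccccc}
X&A_{\ell}&{}^2A_{\ell},\ \ell\text{ even}&{}^2A_{\ell},\ \ell\text{ odd}&C_{\ell},\ {}^2D_{\ell}&D_{\ell}\\ \hline
\eta&\ell+1&2\ell+2&2\ell&2\ell&2\ell-2
\end{array}
\]
\[
\begin{array}{c|ccccc}
X&{}^2B_2&G_2&{}^3D_4,\ F_4,\ {}^2F_4,\ E_6&{}^2E_6,\ E_7&E_8\\ \hline
\eta&4&6&12&18&30
\end{array}
\]
As $Z(L)$ has odd order, $L$ is a quotient of the simply connected group of type $X(s)$. A Sylow $2$-subgroup of $L$ fixes a unique point of $PG(U)$, spanned by a highest weight vector. The $L$-orbit of this point is therefore $G_0$-invariant. Its length $\omega$ is the index of a parabolic subgroup.

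If $\rho$ exists, then $\rho\nmid q^{\mu}-1$ because $m>\mu h$. So $\rho$ divides $\omega$ by (\ref{om}), and hence $2^m\leq s^{\eta}$. If $(m,\eps)=(6,-)$, this inequality can fail only for $SL_2(4)$, $SL_3(2)$, $SL_4(2)$ and $SL_5(2)$. These groups have no irreducible module of order $2^6$ or $2^{12}$ other than the natural one for $\Omega_6^+(2)$. Thus in all cases
\begin{equation}\label{eta}
|U|\leq s^{2\eta/\mu}.
\end{equation}
We use Steinberg's tensor product theorem and the description of fields of definition in \cite[Section 5.4]{KL}, together with the lists of restricted modules in \cite{Lu}. A module with $j$ non-trivial restricted tensor factors has $|U|\geq s^{n/j}$, so (\ref{eta}) allows $j>1$ only for the types $A_1$, $A_2$, $A_3$ and $C_2$. The non-natural modules with $|U|\leq s^{2\eta}$ are those in Table \ref{T1}, where $L$ is given up to its centre. All of them have $|U|>s^{\eta}$. Hence $\mu=1$ and $\kappa=q^{n/2}\pm1$.

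\begin{table}[ht]
\caption{Non-natural modules in characteristic $2$ with $|U|\leq s^{2\eta}$}\label{T1}
\centering\small
\begin{tabular}{|c|l|c|l|l|}
\hline
Line&$L$&$n$&$U$&$\omega$\\ \hline
1&$SL_2(q)$, $q\geq8$&4&twisted tensor&$q+1$\\
2&$SL_2(q^j)$, $j=3,4$&$2^j$&twisted tensor&$q^j+1$\\
3&$SL_3(q^2)$&9&twisted tensor&$q^4+q^2+1$\\
4&$SL_4(q^2)$, $Sp_4(q^2)$&16&twisted tensor&$(q^2+1)(q^4+1)$\\
5&$SU_3(q)$&8&adjoint&$q^3+1$\\
6&$SU_5(s)$, $q=s^2$&10&exterior square&$(s^3+1)(s^5+1)$\\
7&$SU_6(q)$&20&exterior cube&$(q+1)(q^3+1)(q^5+1)$\\
8&${}^3D_4(s)$, $q=s^3$&8&minimal&$(s^3+1)(s^8+s^4+1)$\\
9&$SL_5(q)$&10&exterior square&$(q^2+1)(q^5-1)/(q-1)$\\
10&$\Omega_{10}^+(q)$&16&half-spin&$(q^3+1)(q^8-1)/(q-1)$\\
11&$Sp_6(q)$, $\Omega_8^-(q^{1/2})$&8&spin, half-spin&not needed\\
12&$Sp_8(q)$&16&spin&not needed\\ \hline
\end{tabular}
\end{table}

In Line 1, (\ref{al}) reads $h\leq\nu(h)+1$, which is false for $h\geq3$. In Lines 2 and 4--7 we have $(q-1)\omega<q^{n/2}-1$, contrary to (\ref{om}). In Line 3, $\kappa$ would divide $\gcd(q^9-1,q^6-1)=q^3-1$, which is too small. In Line 8, $(q-1)\omega$ is coprime to $s^{12}+1$, and it is not divisible by $s^{12}-1$ because $s^4-1\nmid s^6-1$.

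In Lines 9--12 we have $H=G_0$ by Lemmas \ref{coh} and \ref{comp}(3). In Lines 9 and 10, $L$ has just one further orbit on $PG(U)$, of length $q^2(q^5-1)(q^3-1)/(q-1)$ or $q^3(q^8-1)(q^5-1)/(q-1)$ respectively (see \cite{Li1}). Neither this length nor $\omega$ divides $k=q^{n/2}(q^{n/2}\pm1)/2$. So $G_0$ has no orbit of length $k$, a contradiction.

In Lines 11 and 12, $L\leq\Omega_n^+(q)$ is transitive on the non-singular points, by the factorizations of $\Omega_8^+(q)$ and $\Omega_{16}^+(q)$ in \cite{LPS}. As $q$ is even, each such point contains exactly one vector of each non-zero norm. So Lemma \ref{Q2} applies.
\end{proof}

\begin{lemma}\label{other}
If $S$ is not of Lie type in characteristic $2$, then $B$ is a quadric.
\end{lemma}

\begin{proof}
We first list the possibilities and then examine them.

\medskip
\noindent\textbf{(i). We may assume that $\mu=1$ and that $(L,n,q)$ is one of the following:}
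\begin{enumerate}
\item[(a)] $(3.PSU_4(3),6,4)$, $(3.M_{22},6,4)$, $(3.J_3,9,4)$, $(3.Suz,12,4)$;
\item[(b)] $(A_9,8,2)$ with $U$ a spin module, $(Co_1,24,2)$;
\item[(c)] $(A_{10},8,2)$, $(PSL_2(17),8,2)$, $(J_2,6,4)$;
\item[(d)] $(PSL_2(25),12,2)$, with $\kappa=65$;
\item[(e)] $(M_{11},10,2)$, $(M_{22},10,2)$, $(M_{12},10,2)$, $(A_{12},10,2)$, with $\kappa=33$.
\end{enumerate}

Suppose that $U$ is the fully deleted permutation module for $A_c$, where $c=7$ or $c\geq9$. If $c$ is odd, then $n=c-1$, and (\ref{om}) with $\omega=c$ is impossible. If $c$ is even, then $n=c-2$, and (\ref{om}) with $\omega=\binom c2$ forces $\mu=1$ and $(c,\kappa)=(10,15)$ or $(12,33)$.

For $c\geq15$, every other non-trivial irreducible module for $A_c$ has dimension at least $c(c-5)/4$ by \cite[Theorem 7]{Ja}. This violates (\ref{al}), since $\alpha\leq c-1$. For the remaining groups (\ref{al}) gives $n\leq250$; for those of Lie type in odd characteristic this uses the bounds of Landazuri and Seitz \cite[Table 5.3.A]{KL}. So $U$ appears in the lists of Hiss and Malle \cite{HM} (see also \cite{AtMod}). The entries satisfying (\ref{al}), other than the permutation modules just treated, are those in Table \ref{T2}.

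\begin{table}[ht]
\caption{The remaining modules with $nh\leq2\alpha+2$}\label{T2}
\centering\small
\begin{tabular}{|c|c|l||c|c|l|}
\hline
$q$&$n$&$L$&$q$&$n$&$L$\\ \hline
2&4&$A_6$, $A_7$&2&22&$Co_2$, $Co_3$\\
2&6&$PSU_3(3)$&2&24&$Co_1$\\
2&8&$A_9$, $PSL_2(17)$&2&26&${}^2F_4(2)'$\\
2&10&$M_{11}$, $M_{12}$, $M_{22}$&2&28&$Ru$\\
2&11&$M_{23}$, $M_{24}$&4&3&$3.A_6$\\
2&12&$PSL_2(25)$, $PSL_3(3)$&4&6&$3.PSU_4(3)$, $3.M_{22}$, $J_2$\\
2&14&$PSU_3(3)$, $G_2(3)$&4&9&$3.J_3$\\
2&16&$A_{10}$&4&12&$3.Suz$\\
2&20&$PSU_4(3)$, $HS$&&&\\ \hline
\end{tabular}
\end{table}

Now impose the condition $2^m+\eps\mid(q^{\mu}-1)|\Aut(S)|$ of (\ref{om}), where $2m=\mu nh\geq8$. For $\mu=2$ only $A_6\cong Sp_4(2)'$ and $A_7$ with $n=4$, and $PSU_3(3)\cong G_2(2)'$ with $n=6$, survive. These are covered by Proposition \ref{double}. For $\mu=1$ the survivors are among (a)--(e).

\medskip
\noindent\textbf{(ii). In cases (a)--(c), $B$ is a quadric.}
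\medskip

In (a) we have $H=G_0$, by Lemma \ref{comp}(3) applied to $Z(L)$. Also $L\leq SU_n(2)$, so Lemma \ref{Q2} applies to the hermitian norm, which takes values in $GF(2)$.

In (b) we have $H=G_0$ by Lemma \ref{coh}(2). The module is the reduction modulo $2$ of the $E_8$ lattice or of the Leech lattice. So it carries an invariant non-degenerate quadratic form over $GF(2)$, and Lemma \ref{Q2} applies again.

In (c) the group $L$ is symplectic. The orbits of $A_{10}$, $PSL_2(17)$ and $J_2$ on $PG(U)$ have lengths $45$ and $210$, $102$ and $153$, and $525$ and $840$ respectively \cite{Li1}. In the first two cases no union of orbits on $V^{\ast}$ has size $120$ or $136$. In the third, every such union has size divisible by $105$, unlike $2016$ and $2080$. So Lemmas \ref{coh}(3) and \ref{Q3} apply.

\medskip
\noindent\textbf{(iii). Cases (d) and (e) cannot occur.}
\medskip

Here $G_0\leq\Aut(S)$. In (d), $k=2080$ and $|\Aut(S)|=15k$. So $G_0=\Aut(S)$ and a flag stabilizer has order $15$. But $P\Gamma L_2(25)$ has no element of order $15$.

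In (e), $[G_0:L]\leq2$. The group $M_{11}$ has an orbit of length $11$ on $V^{\ast}$, and $M_{22}$ has one of length $22$ or $77$. This contradicts Lemma \ref{PP}, as $3\mid\kappa$.

Let $L=M_{12}$ or $A_{12}$. Then $V$ is the fully deleted permutation module for an action of degree $12$, and the $2$-subsets give an $L$-orbit of length $66$. It lies in a $G_0$-orbit $\mathcal{O}$ of length $66j$, where $j\leq2$, and $j=1$ for $A_{12}$. By Lemma \ref{PP}, a block $B'$ through $0$ meets $\mathcal{O}$ in $34j$ points. Since $k=528$ is coprime to $5$, the stabilizer of $B'$ in $G_0$ contains a Sylow $5$-subgroup of $L$. So it contains an element $g$ of cycle type $1^25^2$. In $M_{12}$ all elements of order $5$ have this type. Hence $g$ fixes exactly one vector in each $L$-orbit in $\mathcal{O}$, and so at most two vectors of $\mathcal{O}$. This is impossible, because $34j\equiv4$ or $3\pmod5$.
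\end{proof}

\begin{proof}[Proof of Theorem \ref{prim}]
By Proposition \ref{red} we may assume that $G_0$ has a quasisimple normal subgroup $L$ with $\mu\leq2$. The assertion then follows from Lemma \ref{lie} or from Lemma \ref{other}.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{even}]
Lemma \ref{small} covers $m\leq3$, and Theorems \ref{imp} and \ref{prim} provide the inductive step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $p$ is odd, then assertion (2) and the final statement are Theorem \ref{odd}. If $p=2$, then by Theorem \ref{even} the blocks are the translates of $Q^{-1}(1)$ for a non-degenerate quadratic form $Q$ on $V_{2m}(2)$. Hence $\D\cong\mathcal{S}^{\eps}(2m)$. The group $H$ preserves the characteristic function of $B$, so its linear part $G_0$ preserves the polar form of $Q$. This is assertion (1).
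\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite[Theorem 1.1]{LSZ}, $G$ is almost simple or of affine type. In case (1) of Theorem \ref{main} we have $\gcd(k,\lambda)=2^{m-1}$, so $m=2$. In case (2), $\gcd(k,\lambda)$ is a power of the characteristic and divides $d$.
\end{proof}

\end{document}
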